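\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ell}{\mathrm{L}}
\newcommand{\Cb}{\mathrm{C_b}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\ERG}{\mathcal{E}}
\newcommand{\PR}{\mathcal{P}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A short proof of a disintegration theorem]{A short proof of the
disintegration theorem for positive isometric group representations on
$\Ell^p$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Jeu and Rozendaal proved that a strongly continuous representation of a
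locally compact Polish group on the $\Ell^p$-space of a separable probability
space, by isometric lattice automorphisms fixing the constants, is an
$\Ell^p$-direct integral of order indecomposable representations. Their proof
realizes the representation by an action on a compact space and then invokes
the ergodic decomposition theorem of Farrell and Varadarajan. We give a proof
that needs neither step. The fibers are read off from a conditional
expectation, and their indecomposability comes from the vector of least norm
in a closed convex subset of a Hilbert space.

The same lemmas give their companion theorem, on disintegration over the
ergodic measures of an action on a Polish space, without local compactness of
the group.
\end{abstract}

\maketitle

\section{Introduction and overview}\label{sec:intro}

A strongly continuous unitary representation of a locally compact Polish group
on a separable Hilbert space is a direct integral of irreducible ones
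\cite[18.7.6]{Dix}. If the representation comes from a measure preserving
action, then the group also acts on the other $\Ell^p$-spaces. There is no
inner product on these spaces, but there is an order, and one can ask for a
decomposition that respects it. The building blocks are the following.

\begin{definition}
A representation of a group by lattice automorphisms of a vector lattice is
\emph{order indecomposable} if it has no invariant projection band other than
$\{0\}$ and the whole space.
\end{definition}

Decompositions into direct sums of such representations were found by de Jeu
and Wortel, for finite groups in finite dimensions \cite{dJW1} and for Banach
sequence spaces \cite{dJW2}. Continuous decompositions were studied in
Rozendaal's thesis \cite{Roz} and then by de Jeu and Rozendaal \cite{dJR}. The
final result of the latter paper, \cite[Theorem~5.15]{dJR}, is the theorem
described in the abstract. It is deduced from a companion result,
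\cite[Theorem~4.9]{dJR}, in which the representation comes from a continuous
action on a Polish space. We prove both in full, as
Theorems~\ref{thm:general} and~\ref{thm:spatial}.

The proof in \cite{dJR} starts from an algebra of bounded functions on which
the group acts norm continuously. The Gelfand--Naimark and Riesz theorems turn
this algebra into a compact dynamical system with an invariant measure. The
measure is decomposed by the theorem of Farrell \cite{Far} and Varadarajan
\cite{Var}, which is quoted without proof. A Fubini-type theorem then embeds
$\Ell^p$ into a direct integral, and the embedding is onto because each
ergodic measure is carried by its own level set of the decomposition map. We
know of no other proof of \cite[Theorem~5.15]{dJR}. One could substitute
another proof of the ergodic decomposition, by conditional measures
\cite[Theorem~8.20]{EW} or by Choquet theory \cite{Phe}, but one would still
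construct a model, decompose a measure on it, and return to operators.

Our starting point is that no measures on a model are needed. The fibers of a
direct integral in the sense of \cite{dJR} are completions of one vector space
for a family of semi-norms, and suitable semi-norms can be written down at
once. If $\EE$ is the conditional expectation onto the fixed functions, they
are
\[
 f\longmapsto \bigl(\EE(|f|^p)(x)\bigr)^{1/p}.
\]
They are invariant because $\EE$ is. Two steps remain. The first is to
identify the direct integral with $\Ell^p$. We map the direct integral into
$\Ell^p$, and that this map is isometric is just the defining property of
$\EE$. The second is to show that the fibers are indecomposable. Since $\EE f$
is the vector of least norm in the closed convex hull of the orbit of $f$, it
is a limit of convex combinations of translates of $f$. In almost every fiber
these combinations converge to a constant, and this excludes non-trivial
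invariant projection bands. Apart from elementary integration theory and
functional analysis, the proof of Theorem~\ref{thm:general} uses only Haar
measure and conditional expectation.

The ingredients have a history. The least norm argument is due to Alaoglu and
Birkhoff \cite{AB}; see \cite[Theorem~2.9]{Jam} for its form for measure
algebras. Decomposing an invariant state by means of the projection onto the
fixed vectors, and recognizing ergodic states by the small variance of
averages, are standard ideas in statistical mechanics; see
\cite[Chapter~6]{Rue} and \cite[Section~4.3]{BR}. The smoothing in
Lemma~\ref{lem:core} is retained from \cite[Lemma~5.11]{dJR}, which follows
\cite[Theorem~15.27]{EFHN}. The direct integrals are those of \cite{dJR},
adapted there from \cite{HLR}, and the truncation and Riesz--Fischer arguments
in Proposition~\ref{prop:recognition} also occur in \cite[Section~3.1]{dJR}.
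Our contribution is the direct route through these ideas, and we prove what we
use of them.

Section~\ref{sec:prelim} contains three lemmas on representations, and
Section~\ref{sec:integrals} a criterion for recognizing a direct integral. The
main theorem is proved in Section~\ref{sec:general} and its companion in
Section~\ref{sec:spatial}. Section~\ref{sec:perspective} comments on the
hypotheses.

\medskip
\emph{Reading guide.} The proof of the main theorem is complete at the end of
Section~\ref{sec:general}. In contrast to \cite{dJR}, it does not depend on
the case of an action on an underlying space.

\section{Preliminaries}\label{sec:prelim}

\subsection{Terminology and notation}

Scalars are real, and exponents $p$ and $p_0$ lie in $[1,\infty)$. Throughout,
$G$ is a group and $(X,\mu)$ is a probability space. The latter is
\emph{separable} if there are measurable sets $Y_1,Y_2,\ldots$ such that
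$\inf_k\mu(Y\mathbin{\triangle}Y_k)=0$ for every measurable set $Y$.

A \emph{Markov representation} is a representation of $G$ by isometric lattice
automorphisms of $\Ell^p(X,\mu)$ that fix the constant function $\ind$. We
often write $gf$ for the image of $f$ under $g\in G$. An \emph{average} is a
formal convex combination $T=\sum_i t_ig_i$ of finitely many elements of $G$.
It acts in every representation of $G$ by $Tf=\sum_i t_i\,g_if$.

\subsection{Preliminaries on group representations}\label{subsec:reps}

We first show that the exponent is immaterial.

\begin{lemma}\label{lem:family}
Let $\rho^{p_0}$ be a Markov representation of $G$ on $\Ell^{p_0}(X,\mu)$. It
restricts to an action on $\Ell^\infty(X,\mu)$ by isometric algebra
automorphisms, and $g(|f|^p)=|gf|^p$ for all $f\in\Ell^\infty(X,\mu)$ and all
$p$. For each $p$, this action extends to a Markov representation $\rho^p$ on
$\Ell^p(X,\mu)$. If $G$ is a topological group and $\rho^{p_0}$ is strongly
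continuous, then so is $\rho^p$.
\end{lemma}

\begin{proof}
Since $|f|\leq c\ind$ if and only if $|gf|\leq c\ind$, each $g$ restricts to
an isometry of $\Ell^\infty$. The characteristic functions are the solutions
of $f\wedge(\ind-f)=0$, so $g$ permutes them. Hence $g$ sends a simple
function $\sum_k c_k\ind_{Z_k}$, where $(Z_k)$ is a partition, to
$\sum_k c_k\ind_{Z_k'}$, where $(Z_k')$ is again a partition, and
$\mu(Z_k')=\mu(Z_k)$ because $g$ is isometric. Therefore
\[
 \norm{gf}_p=\norm{f}_p\quad\text{and}\quad
 g(\varphi\circ f)=\varphi\circ(gf)
\]
for all $p$ and all continuous $\varphi\colon\R\to\R$, first for simple $f$
and then, by uniform approximation, for $f\in\Ell^\infty$. The choice
$\varphi(t)=|t|^p$ gives the stated identity, and $\varphi(t)=t^2$ gives
multiplicativity. The action extends to $\Ell^p$ by density. Finally, strong
continuity can be tested on characteristic functions, and
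$\norm{g\ind_Y-\ind_Y}_p^p$ does not depend on $p$.
\end{proof}

Given a Markov representation, let $\FF$ be the collection of measurable sets
$Y$ for which $\ind_Y$ is a fixed vector. The fixed vectors in $\Ell^p$ form a
closed vector sublattice containing $\ind$. Thus $\FF$ is a $\sigma$-algebra,
it contains all measurable null sets, and $\FF$-measurable elements of
$\Ell^p$ are fixed. Conversely, a fixed $f$ is $\FF$-measurable, because
$\ind_{\{f>c\}}=\lim_n\bigl(\ind\wedge n(f-c\ind)^+\bigr)$.

We write $\EE$ for the conditional expectation with respect to $\FF$. On
$\Ell^2$ it is the orthogonal projection onto the fixed vectors. Taking
adjoints in $g^{-1}\EE=\EE$ gives
\begin{equation}\label{eq:invariance}
 \EE(gf)=\EE f\qquad(g\in G,\ f\in\Ell^2(X,\mu)).
\end{equation}
The next lemma is all the ergodic theory that we need.

\begin{lemma}\label{lem:least_norm}
For each $f\in\Ell^2(X,\mu)$ there are averages $T_n$ such that
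$T_nf\to\EE f$ in $\Ell^2(X,\mu)$ and $\EE\bigl((T_nf)^2\bigr)\to(\EE f)^2$
almost everywhere.
\end{lemma}

\begin{proof}
The closed convex hull of the orbit of $f$ has a unique element $h$ of least
norm, and $h$ is fixed by uniqueness. By \eqref{eq:invariance}, $\EE$ is
constant on this hull, so $h=\EE h=\EE f$. We can therefore choose averages
with $\sum_n\norm{T_nf-\EE f}_2^2<\infty$. Since $\EE(T_nf)=\EE f$, we have
\[
 \EE\bigl((T_nf)^2\bigr)-(\EE f)^2=\EE\bigl((T_nf-\EE f)^2\bigr).
\]
These non-negative functions have an integrable sum, so they tend to zero
almost everywhere.
\end{proof}

It will be combined with the following criterion.

\begin{lemma}\label{lem:criterion}
Let $G$ act by isometric lattice automorphisms on a Banach lattice $B$, and
let $u>0$ be a fixed vector that generates a dense order ideal. Each of the
following statements implies the next.
\begin{enumerate}
\item For each $b$ in a dense subset of $B$ there is $c\in\R$ with
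$\inf_T\norm{Tb-cu}=0$, where $T$ runs through the averages.
\item Every fixed vector is a multiple of $u$.
\item The representation is order indecomposable.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (1), and let $y$ be fixed. For $b$ and $c$ as in (1), the identity
$y-cu=T(y-b)+(Tb-cu)$ gives $\norm{y-cu}\leq\norm{y-b}$. The right hand side
can be made arbitrarily small, so $y\in\R u$.

Assume (2), and let $P$ be the band projection onto an invariant projection
band. The disjoint complement of the band is also invariant, so $P$ commutes
with $G$. Hence $Pu=cu$, where $c^2=c$. Thus one of the positive operators $P$
and $I-P$ annihilates $u$. It then annihilates the dense ideal generated by
$u$, and is zero.
\end{proof}

\section{$\Ell^p$-direct integrals of Banach lattices and representations}
\label{sec:integrals}

We recall the definitions from \cite[Section~3]{dJR}. Let $(\Omega,\nu)$ be a
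probability space and $V$ a vector lattice. Let
$\norm{\,\cdot\,}_\omega$ ($\omega\in\Omega$) be lattice semi-norms on $V$
such that $\omega\mapsto\norm{f}_\omega$ is measurable for each $f\in V$.
Denote by $B_\omega$ the completion of $V/\ker\norm{\,\cdot\,}_\omega$, and by
$[f]_\omega$ the image of $f$ in it. Then $\{B_\omega\}_{\omega\in\Omega}$ is
called a \emph{measurable family of Banach lattices over $(\Omega,\nu,V)$}.

A \emph{section} $s$ assigns to each $\omega$ a vector
$s(\omega)\in B_\omega$. It is \emph{simple} if
$s(\omega)=[\sigma(\omega)]_\omega$ for a step function
$\sigma=\sum_k\ind_{A_k}f_k$, where $(A_k)$ is a finite measurable partition
of $\Omega$ and $f_k\in V$. It is \emph{measurable} if it is the limit, at
every point, of a sequence of simple sections; in that case
$\omega\mapsto\norm{s(\omega)}_\omega$ is measurable. The
\emph{$\Ell^p$-direct integral}
$\bigl(\int_\Omega^\oplus B_\omega\,\ud\nu(\omega)\bigr)_{\Ell^p}$ consists of
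the measurable sections with
\[
 \norm{s}_p:=\Bigl(\int_\Omega\norm{s(\omega)}_\omega^p\,
 \ud\nu(\omega)\Bigr)^{1/p}<\infty,
\]
modulo equality almost everywhere. With the pointwise operations it is a
normed vector lattice.

Suppose also that $G$ acts on $V$ by lattice automorphisms that preserve every
semi-norm. Then $\rho_\omega(g)[f]_\omega:=[gf]_\omega$ defines a
representation $\rho_\omega$ by isometric lattice automorphisms of $B_\omega$.
Applied pointwise, these operators preserve simple sections, hence measurable
sections. The resulting isometric representation on the direct integral is
denoted by
$\bigl(\int_\Omega^\oplus\rho_\omega\,\ud\nu(\omega)\bigr)_{\Ell^p}$.

In this setting, a single identity suffices to identify the direct integral.

\begin{proposition}\label{prop:recognition}
Let $\rho$ be a Markov representation of $G$ on $\Ell^p(X,\mu)$, and let
$\iota\colon V\to\Ell^p(X,\mu)$ be an equivariant lattice homomorphism with
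dense range. Suppose that $\beta\colon X\to\Omega$ is measurable and that
\begin{equation}\label{eq:key}
 \int_A\norm{f}_\omega^p\,\ud\nu(\omega)
 =\int_{\beta^{-1}(A)}|\iota f|^p\,\ud\mu
\end{equation}
for all $f\in V$ and all measurable $A\subseteq\Omega$. Then there is an
isometric lattice isomorphism
\[
 S\colon\Ell^p(X,\mu)\to
 \Bigl(\int_\Omega^\oplus B_\omega\,\ud\nu(\omega)\Bigr)_{\Ell^p}
\]
that sends $\iota f$ to $\omega\mapsto[f]_\omega$ and intertwines $\rho$ with
$\bigl(\int_\Omega^\oplus\rho_\omega\,\ud\nu(\omega)\bigr)_{\Ell^p}$. In
particular, the direct integral is a Banach lattice.
\end{proposition}

\begin{proof}
We construct the inverse of $S$. On step functions, put
\[
 J\Bigl(\sum_k\ind_{A_k}f_k\Bigr):=\sum_k\ind_{\beta^{-1}(A_k)}\,\iota f_k.
\]
Passing to common refinements shows that $J$ is a well-defined linear lattice
homomorphism. By \eqref{eq:key}, $\norm{J\sigma}_p$ is the norm of the section
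determined by $\sigma$. Thus $J$ induces an isometric lattice homomorphism on
the classes of simple sections.

These classes are dense. Indeed, let $\norm{s}_p<\infty$, and let simple
sections $s_n$ converge pointwise to $s$. Replace $s_n(\omega)$ by zero
wherever $\norm{s_n(\omega)}_\omega>2\norm{s(\omega)}_\omega$. The new
sections are simple and converge to $s$ pointwise, hence in norm by dominated
convergence. So $J$ extends to an isometric lattice homomorphism from the
direct integral into $\Ell^p(X,\mu)$.

To see that $J$ is onto, write a given $h\in\Ell^p(X,\mu)$ as
$\sum_n\iota f_n$ with $\sum_n\norm{\iota f_n}_p<\infty$. By \eqref{eq:key}
and Minkowski's inequality, $F(\omega):=\sum_n\norm{f_n}_\omega$ is
$p$-integrable. The simple sections
$\omega\mapsto\ind_{\{F<\infty\}}(\omega)\sum_{n\leq N}[f_n]_\omega$ converge
everywhere to a section $s$, which is therefore measurable. They are dominated
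by $F$, so they converge in norm, and $Js=h$.

Put $S:=J^{-1}$. The intertwining relation holds on $\iota(V)$ by the
definition of $\rho_\omega$, and everywhere by density.
\end{proof}

\section{Disintegration: general case}\label{sec:general}

In this section $G$ is a locally compact Polish group, $(X,\mu)$ is separable,
and a strongly continuous Markov representation of $G$ on
$\Ell^{p_0}(X,\mu)$ is given. By Lemma~\ref{lem:family}, $G$ acts in the same
way on every $\Ell^p(X,\mu)$. We begin by choosing $V$.

\begin{lemma}\label{lem:core}
There is a separable, closed, $G$-invariant subalgebra $V$ of
$\Ell^\infty(X,\mu)$ that contains $\ind$, is dense in every $\Ell^p(X,\mu)$,
and is such that $g\mapsto gf$ is $\norm{\,\cdot\,}_\infty$-continuous for
each $f\in V$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:family}, the elements of $\Ell^\infty$ with a
$\norm{\,\cdot\,}_\infty$-continuous orbit map form a closed invariant unital
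subalgebra $C$. Let $(Y_k)$ be as in the definition of separability. For
$k,n\geq1$, choose a compact neighbourhood $U$ of the identity on which
$\norm{g\ind_{Y_k}-\ind_{Y_k}}_1\leq1/n$, and form the $\Ell^1$-valued
integral
\[
 f_{k,n}:=\frac1{|U|}\int_U g\ind_{Y_k}\,\ud g,
\]
where $\ud g$ and $|\cdot|$ refer to a left Haar measure. The integrand lies
between $0$ and $\ind$. Hence $0\leq f_{k,n}\leq\ind$ and, for all $p$ and all
$h\in G$,
\[
 \norm{f_{k,n}-\ind_{Y_k}}_p^p\leq\frac1n,\qquad
 \norm{hf_{k,n}-f_{k,n}}_\infty\leq\frac{|hU\mathbin{\triangle}U|}{|U|}.
\]
The second estimate and the continuity of translation in $\Ell^1(G)$ show that
$f_{k,n}\in C$. Let $V\subseteq C$ be the closed unital subalgebra generated
by the orbits of the $f_{k,n}$. These countably many orbits are continuous
images of $G$, so $V$ is separable. By the first estimate, it is dense in
every $\Ell^p$.
\end{proof}

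By the Weierstrass approximation theorem, $|f|^p\in V$ whenever $f\in V$. In
particular, $V$ is a vector lattice. Fix a countable norm dense subset $D$ of
$V$.

Next we choose $\Omega$. Let $\Sigma$ be the set of positive $G$-invariant
linear functionals $\omega$ on $V$ with $\omega(\ind)=1$. As $V$ is separable,
$\Sigma$ is compact and metrizable in the weak$^*$ topology, and its Borel
$\sigma$-algebra is generated by the maps $\omega\mapsto\omega(f)$. For
$\omega\in\Sigma$, $f\in V$, and an average $T$, consider the variance
\[
 v(\omega,f,T):=\omega\bigl((Tf-\omega(f)\ind)^2\bigr)
 =\omega\bigl((Tf)^2\bigr)-\omega(f)^2,
\]
and put
\[
 \Omega:=\bigl\{\omega\in\Sigma:\ \inf\nolimits_T v(\omega,f,T)=0
 \text{ for all }f\in D\bigr\}.
\]
This is the intersection, over $f\in D$ and $n\geq1$, of the open sets
$\bigcup_T\{\omega:v(\omega,f,T)<1/n\}$. Hence $\Omega$ is a Polish space.

\begin{lemma}\label{lem:beta}
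There is an $\FF$-measurable map $\beta\colon X\to\Omega$,
$x\mapsto\beta_x$, such that, for each $f\in V$, we have
$\beta_x(f)=(\EE f)(x)$ for almost all $x$.
\end{lemma}

\begin{proof}
The rational span $W$ of $\ind$ and $\EE(D)$ is countable and
$\norm{\,\cdot\,}_\infty$-dense in $\EE(V)$. Choose an $\FF$-measurable
representative of each $w\in W$. For $x$ outside a single measurable null set
$N$, the map $w\mapsto w(x)$ is additive, sends $\ind$ to $1$, and satisfies
$|w(x)|\leq\norm{w}_\infty$, because these are countably many conditions. It
then extends by continuity to a linear functional $\delta_x$ of norm one on
$\EE(V)$. Put
\[
 \beta_x(f):=\delta_x(\EE f)\qquad(f\in V,\ x\notin N).
\]
This functional is invariant by \eqref{eq:invariance}. It is positive, since
$0\leq f\leq\ind$ implies $1-\beta_x(f)=\beta_x(\ind-f)\leq1$. Thus
$\beta_x\in\Sigma$. The function $x\mapsto\beta_x(f)$ is an $\FF$-measurable
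representative of $\EE f$ on $X\setminus N$ for $f\in D$, and hence, by
uniform approximation, for all $f\in V$.

For $f\in D$, take $T_n$ as in Lemma~\ref{lem:least_norm}. For almost all $x$,
\[
 v(\beta_x,f,T_n)=\EE\bigl((T_nf)^2\bigr)(x)-(\EE f)(x)^2\longrightarrow0.
\]
Since $D$ is countable, we can enlarge the null set $N$ so that
$\beta_x\in\Omega$ for all $x\notin N$. In particular $\Omega\neq\emptyset$,
and we give $\beta$ a constant value in $\Omega$ on $N\in\FF$.
\end{proof}

We can now prove the main theorem, which is \cite[Theorem~5.15]{dJR}.

\begin{theorem}\label{thm:general}
Let $\rho^{p_0}$ be a strongly continuous Markov representation of a locally
compact Polish group $G$ on $\Ell^{p_0}(X,\mu)$, where $(X,\mu)$ is a
separable probability space and $1\leq p_0<\infty$. Its restriction to
$\Ell^\infty(X,\mu)$ extends to a strongly continuous Markov representation
$\rho^p$ on $\Ell^p(X,\mu)$ for each $1\leq p<\infty$. Moreover, there are a
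Polish space $\Omega$, a Borel probability measure $\nu$ on $\Omega$, and a
vector lattice $V$, none of them depending on $p$, such that for each
$1\leq p<\infty$ one has
\begin{enumerate}
\item a measurable family $\{B_\omega^p\}_{\omega\in\Omega}$ of Banach
lattices over $(\Omega,\nu,V)$;
\item for every $\omega\in\Omega$, a strongly continuous, order indecomposable
representation $\rho_\omega^p$ of $G$ by isometric lattice automorphisms of
$B_\omega^p$;
\item an isometric lattice isomorphism
$S^p\colon\Ell^p(X,\mu)\to
\bigl(\int_\Omega^\oplus B_\omega^p\,\ud\nu(\omega)\bigr)_{\Ell^p}$ with
\[
 S^p\rho^p(g)=
 \Bigl(\int_\Omega^\oplus\rho_\omega^p(g)\,\ud\nu(\omega)\Bigr)_{\Ell^p}S^p
 \qquad(g\in G).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The first assertion is Lemma~\ref{lem:family}. Take $V$, $\Omega$, and $\beta$
as above, and let $\nu$ be the push-forward of $\mu$ under $\beta$. Fix $p$,
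and put
\[
 \norm{f}_\omega:=\omega(|f|^p)^{1/p}\qquad(f\in V,\ \omega\in\Omega).
\]

(1) This expression is continuous in $\omega$, absolutely homogeneous in $f$,
and monotone in $|f|$. For the triangle inequality, let $a>\norm{f}_\omega$
and $b>\norm{h}_\omega$. Applying $\omega$ to the convexity inequality
\[
 \Bigl|\frac{f+h}{a+b}\Bigr|^p\leq
 \frac a{a+b}\Bigl|\frac fa\Bigr|^p+\frac b{a+b}\Bigl|\frac hb\Bigr|^p
\]
gives $\norm{f+h}_\omega\leq a+b$. So these are lattice semi-norms, and they
define a measurable family $\{B_\omega^p\}_{\omega\in\Omega}$.

(2) The semi-norms are invariant by Lemma~\ref{lem:family}, so
Section~\ref{sec:integrals} provides isometric representations
$\rho_\omega^p$. They are strongly continuous, because
$\norm{gf-f}_\omega\leq\norm{gf-f}_\infty$ for $f\in V$. The vector
$u=[\ind]_\omega$ is fixed and has norm one. The ideal that it generates
contains the image of $D$, which is dense in $B_\omega^p$. For $f\in D$ and
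$h=Tf-\omega(f)\ind$, we have $\norm{h}_\infty\leq2\norm{f}_\infty$, so the
Cauchy--Schwarz inequality gives
\[
 \norm{h}_\omega^p\leq(2\norm{f}_\infty)^{p-1}\omega(|h|)
 \leq(2\norm{f}_\infty)^{p-1}v(\omega,f,T)^{1/2}.
\]
Since $\omega\in\Omega$, the infimum over $T$ is zero. By
Lemma~\ref{lem:criterion}, $\rho_\omega^p$ is order indecomposable.

(3) If $A\subseteq\Omega$ is Borel, then $\beta^{-1}(A)\in\FF$. Hence, for
$f\in V$,
\begin{equation}\label{eq:verification}
 \int_A\norm{f}_\omega^p\,\ud\nu(\omega)
 =\int_{\beta^{-1}(A)}\EE(|f|^p)\,\ud\mu
 =\int_{\beta^{-1}(A)}|f|^p\,\ud\mu.
\end{equation}
Now apply Proposition~\ref{prop:recognition} to the inclusion of $V$ in
$\Ell^p(X,\mu)$.
\end{proof}

\begin{remark}
The fibers are $\Ell^p$-spaces, as they are in \cite{dJR}, although the proof
does not use this. If $V$ is identified with $\mathrm{C}(K)$ by the
Gelfand--Naimark theorem, then each $\omega\in\Omega$ becomes a probability
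measure on $K$, and $B_\omega^p$ becomes $\Ell^p(K,\omega)$.
\end{remark}

\section{Disintegration: action on underlying space}\label{sec:spatial}

Now let a Polish group $G$, not necessarily locally compact, act continuously
on a Polish space $X$, and let $\mu$ be an invariant Borel probability
measure. Let $\PR$ be the space of Borel probability measures on $X$, with the
weak$^*$ topology induced by $\Cb(X)$. We write $\lambda(f)$ for
$\int_Xf\,\ud\lambda$.

For invariant $\lambda\in\PR$, the formula $(gf)(x)=f(g^{-1}x)$ defines a
Markov representation $\rho_\lambda$ on $\Ell^p(X,\lambda)$. It is strongly
continuous, by dominated convergence on the dense subspace $\Cb(X)$. The
measure $\lambda$ is \emph{ergodic} if every Borel set $Y$ with
$\lambda(gY\mathbin{\triangle}Y)=0$ for all $g$ has measure $0$ or $1$. By
Section~\ref{subsec:reps}, this means that the fixed vectors of $\rho_\lambda$
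are the constants. Let $\ERG\subseteq\PR$ be the subspace of ergodic measures.
The symbols $\FF$ and $\EE$ refer to $\rho_\mu$.

Since the fibers must now come from measures on $X$, we use two standard facts
about Polish spaces, neither of which involves a group. First, the Borel
$\sigma$-algebra of $\PR$ is generated by the maps $\lambda\mapsto\lambda(Y)$,
for Borel $Y\subseteq X$ \cite[Theorem~17.24]{Kec}. Second, regular
conditional probabilities exist \cite[Theorem~10.2.2]{Dud}: there is an
$\FF$-measurable map $\beta\colon X\to\PR$ such that, for each simple Borel
function $f$, we have $\beta_x(f)=(\EE f)(x)$ for $\mu$-almost all $x$. The
next lemma is the classical ergodic decomposition of a single measure, derived
from Section~\ref{subsec:reps}.

\begin{lemma}\label{lem:measures}
The map $\beta$ can be chosen with values in $\ERG$. The push-forward $\nu$ of
$\mu$ under $\beta$ is then the only Borel probability measure on $\ERG$ such
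that
\begin{equation}\label{eq:barycentre}
 \mu(Y)=\int_\ERG\lambda(Y)\,\ud\nu(\lambda)
 \quad\text{for all Borel sets }Y\subseteq X.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Gamma$ be a countable dense subset of $G$, and let $D$ be the rational
span of the characteristic functions of a countable algebra generating the
Borel sets. Then $D$ separates the points of $\PR$ and is dense in every
$\Ell^2(X,\lambda)$.

By \eqref{eq:invariance}, almost every $x$ satisfies $\beta_x(gf)=\beta_x(f)$
for all $g\in\Gamma$ and $f\in D$. Such a $\beta_x$ is invariant under
$\Gamma$, hence under $G$, because $g\mapsto\beta_x(gf)$ is continuous for
$f\in\Cb(X)$. For $f\in D$ and $T_n$ as in Lemma~\ref{lem:least_norm}, we then
have, for almost all $x$,
\[
 \norm{T_nf-\beta_x(f)\ind}_{\Ell^2(X,\beta_x)}^2
 =\beta_x\bigl((T_nf)^2\bigr)-\beta_x(f)^2\longrightarrow0.
\]
By the first implication in Lemma~\ref{lem:criterion}, $\beta_x$ is ergodic
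outside a Borel null set, on which we give $\beta$ a constant value in $\ERG$.
Integrating $\beta_x(Y)=(\EE\ind_Y)(x)$ gives \eqref{eq:barycentre}.

Suppose that $\nu'$ also satisfies \eqref{eq:barycentre}. By monotone
convergence, that identity extends to non-negative Borel functions. Fix
$f\in D$, and let $h(x):=\beta_x(f)$, a bounded representative of $\EE f$. For
every average $T$,
\[
 \int_\ERG|\lambda(f)-\lambda(h)|\,\ud\nu'(\lambda)
 =\int_\ERG|\lambda(Tf-h)|\,\ud\nu'(\lambda)\leq\mu(|Tf-h|).
\]
So $\lambda(h)=\lambda(f)$ for $\nu'$-almost all $\lambda$, by
Lemma~\ref{lem:least_norm}. Furthermore, the $\mu$-null set
$\bigcup_{g\in\Gamma}\{gh\neq h\}$ is $\lambda$-null for $\nu'$-almost all
$\lambda$. For such $\lambda$, strong continuity shows that $h$ is fixed in
$\Ell^2(X,\lambda)$, so $h$ is $\lambda$-almost everywhere equal to the
constant $\lambda(h)$. Letting $f$ run through $D$, we find that
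$\nu'$-almost every $\lambda$ satisfies $\beta_x=\lambda$ for $\lambda$-almost
all $x$. Hence, for Borel $A\subseteq\ERG$,
\[
 \nu(A)=\mu(\beta^{-1}(A))
 =\int_\ERG\lambda(\beta^{-1}(A))\,\ud\nu'(\lambda)=\nu'(A).\qedhere
\]
\end{proof}

In \cite{dJR}, the measure on $\ERG$ is the push-forward of $\mu$ under an
arbitrary decomposition map. Such a map $\beta'\colon X\to\ERG$ is Borel and
satisfies $\mu(Y)=\int_X\beta'_x(Y)\,\ud\mu(x)$ by definition. By the
uniqueness just proved, the push-forward is $\nu$, whatever the choice of
$\beta'$. The following theorem therefore contains \cite[Theorem~4.9]{dJR}.

\begin{theorem}\label{thm:spatial}
Let a Polish group $G$ act continuously on a Polish space $X$ with an
invariant Borel probability measure $\mu$. Then $\ERG\neq\emptyset$. Let $\nu$
be the measure determined by \eqref{eq:barycentre}, let $V$ be the vector
lattice of simple Borel functions on $X$, and let $1\leq p<\infty$.
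\begin{enumerate}
\item The semi-norms $\norm{f}_\lambda=\lambda(|f|^p)^{1/p}$ make
$\{\Ell^p(X,\lambda)\}_{\lambda\in\ERG}$ a measurable family of Banach
lattices over $(\ERG,\nu,V)$, whose $\Ell^p$-direct integral is a Banach
lattice.
\item For a Borel function $f$ with $\mu(|f|^p)<\infty$, put
$s_f(\lambda)=[f]_\lambda$ if $\lambda(|f|^p)<\infty$, and $s_f(\lambda)=0$
otherwise. Then $s_f$ is a measurable section, and $f\mapsto s_f$ induces an
isometric lattice isomorphism
\[
 S\colon\Ell^p(X,\mu)\to
 \Bigl(\int_\ERG^\oplus\Ell^p(X,\lambda)\,\ud\nu(\lambda)\Bigr)_{\Ell^p}.
\]
\item $S$ intertwines $\rho_\mu$ with
$\bigl(\int_\ERG^\oplus\rho_\lambda\,\ud\nu(\lambda)\bigr)_{\Ell^p}$.
\item Every $\rho_\lambda$ with $\lambda\in\ERG$ is order indecomposable.
\end{enumerate}
\end{theorem}

\begin{proof}
The semi-norms are invariant and Borel in $\lambda$, and $V$ is dense in each
$\Ell^p(X,\lambda)$ and in $\Ell^p(X,\mu)$. With $\beta$ from
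Lemma~\ref{lem:measures}, the computation \eqref{eq:verification} applies
unchanged. Proposition~\ref{prop:recognition} gives (1), and an isometric
lattice isomorphism $S$ that satisfies (3) and has $Sf=s_f$ for $f\in V$.

For general $f$ as in (2), the set $A=\{\lambda:\lambda(|f|^p)<\infty\}$ is
Borel, and $\nu(A)=1$ by \eqref{eq:barycentre}. Choose $f_n\in V$ with
$|f_n|\leq|f|$ and $f_n\to f$ pointwise. Then
$\ind_A(\lambda)[f_n]_\lambda\to s_f(\lambda)$ for every $\lambda$, so $s_f$
is measurable, and
\[
 \norm{s_f-Sf_n}_p^p=\int_A\lambda(|f-f_n|^p)\,\ud\nu(\lambda)
 =\mu(|f-f_n|^p)\longrightarrow0.
\]
Thus $Sf=s_f$, which proves (2). Part (4) is the second implication in
Lemma~\ref{lem:criterion}.
\end{proof}

\section{Perspective}\label{sec:perspective}

In the proof of Theorem~\ref{thm:general}, the hypotheses on $G$ enter only
through Lemma~\ref{lem:core}. Local compactness provides functions with norm
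continuous orbit maps, and separability of $G$ makes their orbits separable. A
$\sigma$-compact subset of a metric space is separable as well, so the same
proof covers every $\sigma$-compact locally compact Hausdorff group.

The theorem of Farrell and Varadarajan provides one map that decomposes all
invariant measures simultaneously. We have not reproved that statement. Both
disintegration theorems concern a single measure, which is why an argument in
one Hilbert space suffices.

Separability of $(X,\mu)$ is what allows us to discard only countably many
null sets in Lemma~\ref{lem:beta}. Whether it can be dropped is asked in
\cite[Section~6]{dJR}, and the present argument does not decide this. For
countable groups, Ben Yaacov, Ibarluc\'ia, and Tsankov \cite{BIT} have
obtained an ergodic decomposition without separability, using affine logic,
Choquet theory, and their own notion of direct integral.

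\end{document}
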